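# A short proof of the Gorodnik–Oh–Shah theorem on integral points in cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodnik, Oh and Shah determined the asymptotic number of integral points of an affine symmetric variety in a cone. Their proof rests on a structure theory for the Satake compactification. We prove their theorem, with the same exponents and limit measures, without that theory. One application of dominated convergence gives the local growth of volume. The facts needed about the boundary then follow from the invariance of volume.

## 1. Introduction

### The theorem

Let $\mathbf G$ be a connected $\mathbb Q$-simple algebraic group, isotropic over $\mathbb R$, with a $\mathbb Q$-rational representation on $W=\mathbb R^n$ that is irreducible over $\mathbb R$. Let $v_0\in\mathbb Q^n$ have a Zariski closed orbit, and suppose that its stabiliser $\mathbf H$ is the fixed group of an involution $\sigma$. Put
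$$G=\mathbf G(\mathbb R)^\circ,\qquad H=G\cap\mathbf H(\mathbb R),\qquad V=Gv_0,\qquad V(\mathbb Z)=V\cap\mathbb Z^n .$$
Assume that $V(\mathbb Z)\ne\emptyset$ and that $\mathbf H$ has no nontrivial $\mathbb Q$-characters (see (F2) below when $\mathbf H$ is disconnected). Fix an invariant measure $\mu$ on $V$ and any norm on $W$, and let $B_T=\{v:\|v\|<T\}$.

Let $\pi:W\setminus\{0\}\to\mathbb S$ be the radial projection to the Euclidean unit sphere, on which $G$ acts. The *Satake boundary* $V^\infty$ is the set of limits of $\pi(v)$ as $v\to\infty$ in $V$. Call a Borel subset of $\mathbb S$ *negligible* if it is null for the smooth measure class on every $G$-orbit in $V^\infty$. A Borel cone $\mathcal C\subset W$ is

- *admissible* if $\overline{\mathcal C}$ meets $V^\infty$ and $\partial\mathcal C\cap\mathbb S$ is negligible;
- *generic* if its closure and its interior meet the same $G$-orbits in $V^\infty$.

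**Theorem A** ([GOS, Theorem 1.6]). *There is $c>0$ such that, for every admissible generic cone $\mathcal C$,*
$$\#\big(V(\mathbb Z)\cap\mathcal C\cap B_T\big)\sim c\,\mu(V\cap\mathcal C\cap B_T)\sim d_{\mathcal C}\,T^{a_{\mathcal C}}(\log T)^{b_{\mathcal C}-1}\qquad(T\to\infty),$$
*with explicit constants $d_{\mathcal C}>0$, $a_{\mathcal C}\in\mathbb Q_{>0}$ and $b_{\mathcal C}\in\mathbb N$.*

We deduce this from Theorem B below, which also gives the results of [GOS] on non-generic cones and on angular distribution.

### Earlier work

Duke, Rudnick and Sarnak [DRS] and Eskin and McMullen [EM] proved that the number of integral points in a ball is asymptotic to its volume. Maucourant [M] studied rescaled measures and found the leading-order angular distribution for group varieties. Theorem A is finer, because the exponents depend on the cone: a cone may contain a vanishing proportion of all the points.

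The proof in [GOS] decomposes Levi subalgebras and computes the stabilisers of boundary vectors. It deduces that the boundary strata are disjoint, and uses this with a tube lemma to localise the volume integral. It then expands the Jacobian into exponentials, estimates each term, and identifies the limit measures orbit by orbit.

To my knowledge this is the only proof of Theorem A in the literature. Later work on height balls uses asymptotic expansions of fibre integrals [BO], or normal crossings compactifications, Igusa integrals and Tauberian theorems [CT], combined in [Z] with unipotent flows. The count in sectors in [GOS2] relies on [GOS] and a strong wavefront lemma.

### What is new

The theorem is due to Gorodnik, Oh and Shah. The contribution here is the proof, which differs from theirs in three ways.

1. We localise in a compactified Weyl chamber, and never ask which parameters give the same boundary point. The Jacobian becomes a continuous factor, and one dominated convergence argument gives all the volume asymptotics (Lemma 2).
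2. The exponents at a boundary point measure volume growth, so they are automatically $G$-invariant (Lemma 3(i)). Together with the first point, this replaces the stabiliser computations, the disjointness of strata and the tube lemma.
3. By Fubini's theorem, an invariant measure vanishes on any set that is null in every orbit (Lemma 3(ii)). So the limit measure need not be identified on individual orbits.

We use only the three classical facts (F1)–(F3), on which the original proof also rests. The coordinates on the chamber go back to Satake [Sa] and Oshima [O], and localising at corners is also the method of [CT]. Rescaling follows [M] and [GOS]. Section 6 is the standard argument of [DRS] and [EM], written out in full.

## 2. Standard facts and the refined theorem

Let $K$ be the fixed group of a Cartan involution commuting with $\sigma$. Let $\mathfrak a$ be a maximal abelian subspace of the common $(-1)$-eigenspace of the two involutions in $\mathfrak g$.

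**(F1) Polar coordinates** ([Sch, Chapters 7–8], [HS, Part II]). The nonzero weights of $\mathfrak a$ in $\mathfrak g$ form a root system with Weyl group $N_K(\mathfrak a)/Z_K(\mathfrak a)$. We have $G=K\exp(\mathfrak a)H$, and for suitable Haar measures
$$\int_V f\,d\mu=\int_K\int_{\mathfrak a}f(k\exp(X)v_0)J(X)\,dX\,dk,\qquad J(X)=\prod_{\beta>0}|\sinh\beta(X)|^{l_\beta^+}(\cosh\beta(X))^{l_\beta^-}.$$
Here $l_\beta^\pm\ge0$ are integers with sum $\dim\mathfrak g_\beta$.

**(F2) Borel–Harish-Chandra** [BH]. Let $\Gamma\subset G$ be an arithmetic subgroup preserving $\mathbb Z^n$. Then $\Gamma$ is a lattice, and it has finitely many orbits on $V(\mathbb Z)$. For each $z\in V(\mathbb Z)$, the stabiliser $\Gamma_z$ is a lattice in $G_z$.

The last assertion is the only use of the hypothesis on characters, here and in [GOS, §7]. For connected $\mathbf H$ the hypothesis passes to the groups $\mathbf G_z$, which are inner forms of $\mathbf H$. For disconnected $\mathbf H$ it must be read as applying to the groups $\mathbf G_z^\circ$. Remark 1 shows that Theorem A would be false otherwise.

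Normalise Haar measure by $\operatorname{vol}(G/\Gamma)=1$, and on each $G_z$ so that the quotient measure on $V=G/G_z$ is $\mu$. Put
$$c=\sum_{z\in\Gamma\backslash V(\mathbb Z)}\operatorname{vol}(G_z/\Gamma_z).$$

**(F3) Mixing** ([HM]; see [BO, §2]). Since $\mathbf G$ is $\mathbb Q$-simple, $\Gamma$ is irreducible. Hence, for $\Psi\in C_c(G/\Gamma)$ and any finite absolutely continuous measure $\eta$ on $G/\Gamma$,
$$\int\Psi(gx)\,d\eta(x)\to\eta(G/\Gamma)\int_{G/\Gamma}\Psi\qquad\text{as }g\to\infty\text{ in }G.$$

### The exponents

Let $\Delta$ be the set of simple roots and $\mathfrak a^+$ the closed positive chamber. Let $\mathcal W\subset N_K(\mathfrak a)$ be a set of representatives of the Weyl group. By irreducibility there is a highest weight $\lambda$ of $\mathfrak a$ in $W$: every weight is $\lambda-\sum_{\alpha\in\Delta}n_\alpha\alpha$ with integers $n_\alpha\ge0$. Write
$$\lambda=\sum_{\alpha\in\Delta}m_\alpha\alpha,\qquad 2\rho=\sum_{\beta>0}(\dim\mathfrak g_\beta)\beta=\sum_{\alpha\in\Delta}u_\alpha\alpha,\qquad r_\alpha=\frac{u_\alpha}{m_\alpha}.$$
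If $(X_\alpha)$ is the basis of $\mathfrak a$ dual to $\Delta$, then $X_\alpha$ acts diagonalisably on $W$ with eigenvalues $m_\alpha-n_\alpha$. It has trace zero and does not kill $v_0$. So $m_\alpha$, and hence $r_\alpha$, is a positive rational number.

For $Z\subset\Delta$ put
$$\operatorname{ord}Z=\Big(\max_{\alpha\in Z}r_\alpha,\ \text{the number of }\alpha\in Z\text{ attaining the maximum}\Big),\qquad\operatorname{ord}\emptyset=(0,0).$$
We order pairs lexicographically, so $\operatorname{ord}$ is monotone in $Z$.

For $I\subsetneq\Delta$, let $V_I^\infty$ be the set of limits of sequences $\pi(k\exp(X_i)wv_0)$. Here $k\in K$, $w\in\mathcal W$ and $X_i\in\mathfrak a^+$, with $\alpha(X_i)$ bounded for $\alpha\in I$ and $\alpha(X_i)\to\infty$ for $\alpha\notin I$. For $v\ne0$ define
$$\kappa(v)=\max\{\operatorname{ord}(\Delta\setminus I):\pi(v)\in V_I^\infty\},$$
with $\kappa(v)=(0,0)$ if there is no such $I$.

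**Theorem B.** *Let $(a,b)=\operatorname{ord}Z$ for some nonempty $Z\subset\Delta$, and put*
$$N(T)=T^a(\log T)^{b-1},\qquad U=\{v\ne0:\kappa(v)\le(a,b)\}.$$
*The function $\kappa$ is $G$-invariant and $U$ is open. Formula (5) below defines a $G$-invariant Radon measure $\nu$ on $U$, homogeneous of degree $a$, with support $\{\kappa=(a,b)\}$.*

*Let $\phi$ be a bounded Borel function on $\mathbb S$ whose closed support lies in $U$ and whose set of discontinuities is negligible. Then*
$$\lim_{T\to\infty}\frac1{N(T)}\sum_{z\in V(\mathbb Z)\cap B_T}\phi(\pi z)=\lim_{T\to\infty}\frac c{N(T)}\int_{V\cap B_T}\phi\circ\pi\,d\mu=c\int_{U\cap B_1}\phi\circ\pi\,d\nu ,$$
*and this number is finite.*

## 3. A compact space of parameters

Use the coordinates $y_\alpha=m_\alpha\alpha(X)$ on $\mathfrak a^+$. Then $\lambda(X)=|y|:=\sum y_\alpha$ and $2\rho(X)=r\cdot y$. Write $p=(k,w)\in K\times\mathcal W$, and consider the compact space
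$$Y=K\times\mathcal W\times[0,\infty]^\Delta .$$
Below, $dp$ is a suitable multiple of Haar measure times counting measure, and $dy$ is Lebesgue measure on $[0,\infty)^\Delta$.

**Lemma 1.** *There are continuous maps $P:Y\to W\setminus\{0\}$ and $D:Y\to[0,\infty)$, with $D>0$ wherever all $y_\alpha>0$, such that $k\exp(X)wv_0=e^{|y|}P(p,y)$ and*
$$\int_V f\,d\mu=\iint f\big(e^{|y|}P(p,y)\big)\,D(p,y)\,e^{r\cdot y}\,dy\,dp.\tag{1}$$

*Proof.* If $\gamma$ is a nonnegative combination of simple roots, then $e^{-\gamma(X)}$ extends continuously to $[0,\infty]^\Delta$. So, decomposing $wv_0$ into weight vectors, we get a continuous map
$$P(p,y)=k\sum_\chi e^{-(\lambda-\chi)(X)}(wv_0)_\chi .\tag{2}$$
It never vanishes provided $(wv_0)_\lambda\neq0$, which we now check.

Put $\mathfrak s=\mathfrak g_0\oplus\bigoplus_{\beta>0}\mathfrak g_{-\beta}$. The involution $\sigma_w=\operatorname{Ad}(w)\sigma\operatorname{Ad}(w)^{-1}$ is $-1$ on $\mathfrak a$, so it maps $\mathfrak g_\beta$ to $\mathfrak g_{-\beta}$. Writing $A\in\mathfrak g_\beta$ as $(A+\sigma_wA)-\sigma_wA$ gives
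$$\mathfrak g=\mathfrak s+\operatorname{Ad}(w)\mathfrak h.\tag{3}$$
The algebra $\operatorname{Ad}(w)\mathfrak h$ kills $wv_0$. By irreducibility and the Poincaré–Birkhoff–Witt theorem, $wv_0$ therefore generates $W$ as an $\mathfrak s$-module. Since $\mathfrak s$ does not raise weights, $(wv_0)_\lambda\ne0$.

Now split the integral in (F1) into Weyl chambers. This gives (1) with $D=e^{-2\rho(X)}J(w^{-1}X)$. The Weyl group preserves $\dim\mathfrak g_\beta$, so $D$ is a product of factors $\frac12(1\pm e^{-2\beta(X)})$ with $\beta>0$. It thus has the stated properties. ∎

By compactness, $\|P\|$ is bounded above and away from $0$. In particular $V$ avoids a neighbourhood of $0$, and $\mu$ is finite on bounded sets.

Put $Z(y)=\{\alpha:y_\alpha=\infty\}$. Passing to convergent subsequences in $Y$ gives
$$V_I^\infty=\{\pi P(p,y):Z(y)=\Delta\setminus I\},\qquad V^\infty=\bigcup_{I\subsetneq\Delta}V_I^\infty .\tag{4}$$
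For $(a,b)>(0,0)$, the set $\{\operatorname{ord}Z(y)\ge(a,b)\}$ is a union of closed faces of $Y$, and its image under $\pi P$ is $\{\kappa\ge(a,b)\}\cap\mathbb S$. So $\{\kappa\ge(a,b)\}$ is closed in $W\setminus\{0\}$. Since $\kappa$ takes finitely many values, $U$ is open.

## 4. Volumes

Fix $(a,b)$, $N(T)$ and $U$ as in Theorem B. For a measure $\tau$ on $W$, define its rescaling by
$$\tau_T(f)=\frac1{N(T)}\int f(v/T)\,d\tau(v).$$

Let $\mathcal S$ be the family of $b$-element subsets of $\{\alpha:r_\alpha=a\}$. Put $E(y)=\exp\sum_\alpha(r_\alpha-a)y_\alpha$, which does not involve the coordinates with $r_\alpha=a$. Given $S\subset\Delta$, write $y=(y_S,y')$. For $f\in C_c(U)$ set
$$F(p,y,s)=f\big(e^sP(p,y)\big)\,D(p,y)\,e^{as},\qquad (p,y,s)\in Y\times\mathbb R,$$
and define
$$\nu(f)=\frac1{(b-1)!}\sum_{S\in\mathcal S}\iiint F\big(p,(\infty,y'),s\big)\,E(y')\,ds\,dy'\,dp.\tag{5}$$
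Here $(\infty,y')$ has all its $S$-coordinates infinite, $y'$ runs over $[0,\infty)^{\Delta\setminus S}$, and $s$ runs over $\mathbb R$.

**Lemma 2.** *For $f\in C_c(U)$, the integrals in (5) converge absolutely and $\mu_T(f)\to\nu(f)$. The measure $\nu$ is homogeneous of degree $a$, gives no mass to the spheres $\{\|v\|=t\}$, and has support $\{\kappa=(a,b)\}$.*

*Proof.* Put $L=\log T$. By (1),
$$\mu_T(f)=L^{1-b}\iint F(p,y,|y|-L)\,E(y)\,dy\,dp.\tag{6}$$
The function $F$ is continuous with compact support in $Y\times\mathbb R$. On that support $e^sP(p,y)\in U$, so $\operatorname{ord}Z(y)\le(a,b)$.

Each point $y^0$ has a neighbourhood on which the coordinates outside $Z(y^0)$ are bounded. The right sides of (5) and (6) are linear in $F$. By a finite partition of unity on $Y$, it therefore suffices to compare them under the following assumption: for some $Z$ with $\operatorname{ord}Z\le(a,b)$, the coordinates $y_\alpha$ with $\alpha\notin Z$ are bounded on $\operatorname{supp}F$.

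Let $S=\{\alpha\in Z:r_\alpha=a\}$ and $j=|S|$, so that $j\le b$. For each $\alpha\notin S$, either $r_\alpha<a$ or $y_\alpha$ is bounded on $\operatorname{supp}F$. Hence $E(y')$ is integrable over the range of $(p,y',s)$ on $\operatorname{supp}F$. A constant multiple of it will be our dominating function.

If $j=0$, the integrand in (6) tends to $0$ pointwise, so (6) tends to $0$.

If $j\ge1$, substitute $y_S=\ell\xi$, where $\ell=L+s-|y'|$ and $\xi$ lies in the simplex $\{\xi_\alpha>0,\ \sum_{\alpha\in S}\xi_\alpha=1\}$. Then $dy_S=\ell^{j-1}d\xi\,ds$, where $d\xi$ has total mass $1/(j-1)!$. So (6) becomes
$$\int_{\ell>0}F\big(p,(\ell\xi,y'),s\big)\,\frac{\ell^{j-1}}{L^{b-1}}\,E(y')\,d\xi\,ds\,dy'\,dp .$$
As $L\to\infty$, every coordinate of $\ell\xi$ tends to $\infty$. The ratio $\ell/L$ tends to $1$ and is uniformly bounded on the support. By dominated convergence, the limit is $0$ if $j<b$, and is the $S$-term of (5) if $j=b$.

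In all cases, any member of $\mathcal S$ other than $S$ contains a root outside $Z$, so its term in (5) vanishes. This proves the convergence.

Homogeneity and the claim about spheres follow from the integration against $e^{as}ds$ in (5).

The points $e^sP(p,(\infty,y'))$ in (5) lie in the closed set $\{\kappa\ge(a,b)\}$, so $\operatorname{supp}\nu\subset\{\kappa=(a,b)\}$. Conversely, if $\kappa(v)=(a,b)$, then $v=e^sP(p,y)$ with $Z(y)\supset S$ for some $S\in\mathcal S$. Every neighbourhood of $(p,y,s)$ in the face $y_S=\infty$ contains a nonempty open set on which $0<y_\alpha<\infty$ for all $\alpha\notin S$. There $DE>0$, so $v\in\operatorname{supp}\nu$. ∎

## 5. Invariance

**Lemma 3.** (i) *The function $\kappa$, the set $U$ and the measure $\nu$ are $G$-invariant.*

(ii) *If $R\subset\mathbb S$ is negligible, then $\nu(U\cap\pi^{-1}R)=0$.*

*Proof.* (i) Each $g\in G$ preserves $\mu$ and commutes with dilations, so
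$$\mu_T(f)=\mu_T(f\circ g^{-1}).\tag{7}$$
Suppose that $\kappa(gv)<\kappa(v)$, and apply Lemma 2 with $(a,b)=\kappa(v)$. Then $v\in\operatorname{supp}\nu$, while $gv$ lies in the open set $U\setminus\operatorname{supp}\nu$. Take $f\ge0$ in $C_c(U)$ with $f(v)>0$ and $g\cdot\operatorname{supp}f\subset U\setminus\operatorname{supp}\nu$. The left side of (7) has a positive limit and the right side tends to $0$, a contradiction.

So $\kappa$ is invariant. Hence $U$ is invariant for every $(a,b)$, and letting $T\to\infty$ in (7) shows that $\nu$ is too.

(ii) If $v\in\operatorname{supp}\nu$, then $\pi(v)\in V^\infty$, so $\{g:\pi(gv)\in R\}$ is Haar null. By (i) and Fubini's theorem,
$$\int_G\nu(U\cap\pi^{-1}R)\,dg=\int_U\int_G1_R(\pi(gv))\,dg\,d\nu(v)=0.\qquad∎$$

## 6. From volumes to integral points

Let $\zeta$ be the counting measure of $V(\mathbb Z)$.

**Lemma 4** (Eskin–McMullen). *Let $\psi\in C_c(G)$ be nonnegative with integral $1$. Then $\int_G\psi(g)\,g_*\zeta\,dg=q\mu$, where $q$ is a bounded function on $V$ and $q(v)\to c$ as $v\to\infty$.*

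*Proof.* By (F2) we may treat one orbit $\Gamma z$ at a time. After conjugating $\Gamma$ and translating $\psi$ on the right, we may take $z=v_0$. Put $\Psi(g\Gamma)=\sum_{\gamma\in\Gamma}\psi(g\gamma)$, and let $\eta$ be the image in $G/\Gamma$ of the finite invariant measure on $H/(H\cap\Gamma)$. Unfolding gives
$$\int_G\psi(g)\sum_{v\in\Gamma v_0}f(gv)\,dg=\int_{G/(H\cap\Gamma)}\Psi(g\Gamma)f(gv_0)\,dg=\int_V fq\,d\mu,\qquad q(gv_0)=\int\Psi(gx)\,d\eta(x).$$
So $q$ is bounded. By (F1), it remains to show that $q(gv_0)\to\eta(G/\Gamma)$ for $g=k\exp(X)w$, with $w$ fixed and $X\to\infty$ in $\mathfrak a^+$.

Let $O$ be a small ball about $0$ in $\operatorname{Ad}(w^{-1})\mathfrak s$, and let $\eta'$ be the average of $\exp(A)_*\eta$ over $A\in O$. By (3), the map $(A,h)\mapsto\exp(A)h$ from $O\times H$ to $G$ is a submersion. So $\eta'$ is absolutely continuous, and (F3) gives $\int\Psi(gx)\,d\eta'(x)\to\eta(G/\Gamma)$.

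We have $g\exp(A)x=\exp(\operatorname{Ad}(g)A)\,gx$, and $\operatorname{Ad}(g)$ is bounded on $\operatorname{Ad}(w^{-1})\mathfrak s$ uniformly in $k$ and $X\in\mathfrak a^+$. Since $\Psi$ is uniformly continuous, replacing $\eta$ by $\eta'$ changes the integral by an amount that tends to $0$ with the radius of $O$, uniformly in $g$. ∎

**Lemma 5.** *For $f\in C_c(U)$ we have $\zeta_T(f)\to c\,\nu(f)$.*

*Proof.* Let $Q$ be a compact neighbourhood of the identity in $G$. Since $U$ is invariant, there is $f_1\ge0$ in $C_c(U)$ equal to $1$ on $Q\cdot\operatorname{supp}f$. Given $\varepsilon>0$, choose $\psi$ as in Lemma 4, supported so close to the identity that
$$|f(v)-f(gv)|\le\varepsilon f_1(gv)\qquad(v\in W,\ g\in\operatorname{supp}\psi).$$
Integrating against $\psi(g)\,dg\,d\zeta_T(v)$ gives
$$|\zeta_T(f)-(q\mu)_T(f)|\le\varepsilon\,(q\mu)_T(f_1).$$
The supports of $f$ and $f_1$ avoid $0$, and $q\to c$ at infinity. So Lemma 2 gives $(q\mu)_T(f)\to c\nu(f)$, and likewise for $f_1$. Hence $\limsup_T|\zeta_T(f)-c\nu(f)|\le\varepsilon c\,\nu(f_1)$. Let $\varepsilon\to0$. ∎

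## 7. Proofs of the theorems

*Proof of Theorem B.* Only the limit formula remains. Let $\tau$ be either $\zeta$ or $c\mu$. By Lemmas 2 and 5, $\tau_T\to c\nu$ vaguely on $U$.

Put $f=(\phi\circ\pi)\,1_{B_1\setminus B_{1/2}}$. This function is bounded and has compact support in $U$. It is continuous $\nu$-almost everywhere, by Lemma 3(ii) and because spheres are $\nu$-null. Therefore
$$A(T):=\int f(v/T)\,d\tau(v)=\big(c\nu(f)+o(1)\big)N(T).$$
The function $A$ vanishes near $0$ and is bounded on bounded intervals. So there is a constant $C$ with $|A(2^{-i}T)|\le C\,2^{-ia}N(T)$ for all $i\ge0$ and $T\ge3$. Dominated convergence for series and the homogeneity of $\nu$ now give
$$\frac1{N(T)}\int_{B_T}\phi\circ\pi\,d\tau=\sum_{i\ge0}\frac{A(2^{-i}T)}{N(T)}\longrightarrow c\nu(f)\sum_{i\ge0}2^{-ia}=c\int_{U\cap B_1}\phi\circ\pi\,d\nu.\qquad∎$$

*Proof of Theorem A.* Let $(a_{\mathcal C},b_{\mathcal C})$ be the maximum of $\kappa$ on $\overline{\mathcal C}\cap\mathbb S$. Since $\overline{\mathcal C}$ meets $V^\infty$, this maximum is not $(0,0)$, and it is attained at a point of $V^\infty$. By admissibility, Theorem B applies to this pair and $\phi=1_{\mathcal C\cap\mathbb S}$. Both limits equal
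$$d_{\mathcal C}=c\,\nu(U\cap\mathcal C\cap B_1).$$
By genericity and the invariance of $\kappa$, the maximum is also attained in the interior of $\mathcal C$. So the interior of $\mathcal C\cap B_1$ meets $\operatorname{supp}\nu$, and $d_{\mathcal C}>0$. ∎

## 8. Complements

Theorems A and B are now proved. This section puts Theorem B in the notation of [GOS], using two elementary parts of their Theorem 1.22. The proof of (b) is a shortened form of theirs.

Call $I\subset\Delta$ *$\lambda$-connected* if $I\cup\{\lambda\}$ is not a union of two nonempty mutually orthogonal sets.

**Lemma 6.** (a) *If $I$ is the largest $\lambda$-connected subset of $I'\subsetneq\Delta$, then $V_{I'}^\infty=V_I^\infty$.*

(b) *Each $V_I^\infty$ is a finite union of $G$-orbits.*

*Proof.* (a) The set $B=I'\setminus I$ is orthogonal to $I\cup\{\lambda\}$. Suppose that $y_\alpha=\infty$ for all $\alpha\notin I'$. The terms surviving in (2) have $\chi=\lambda-\gamma_I-\gamma_B$, where $\gamma_I$ and $\gamma_B$ are nonnegative combinations of $I$ and $B$.

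The longest element of the Weyl group of $B$ fixes $\lambda-\gamma_I$ and maps $B$ to $-B$. It maps $\chi$ to a weight, and $\lambda$ is the highest weight, so $\gamma_B=0$. Thus on this face $P$ does not depend on the coordinates in $B$. Now use (4).

(b) Let $\mathfrak a_I=\bigcap_{\alpha\in I}\ker\alpha$, let $L_I$ be its centraliser, and let $L_IN_I$ be the associated standard parabolic subgroup. Then $G=KL_IN_I$. Let $v\mapsto v^I$ be the projection to the weight space of $\mathfrak a_I$ with weight $\lambda|_{\mathfrak a_I}$. It commutes with $L_I$, and $N_I$ fixes its image. The polar decomposition $L_I=(K\cap L_I)\exp(\mathfrak a)(L_I\cap wHw^{-1})$ of the reductive group $L_I$ therefore gives
$$G(wv_0)^I=K\exp(\mathfrak a)(wv_0)^I .$$

Any $X\in\mathfrak a$ can be moved into $\mathfrak a^+$ by the Weyl group of $I$ and a translation by $\mathfrak a_I$. That Weyl group is represented in $K\cap L_I$, and $\exp\mathfrak a_I$ only rescales $(wv_0)^I$. Hence, by (2) and (4),
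$$\bigcup_{w\in\mathcal W}\pi\big(G(wv_0)^I\big)=\bigcup_{w\in\mathcal W}\pi\big(K\exp(\mathfrak a^+)(wv_0)^I\big)=V_I^\infty.\qquad∎$$

Let $\Omega\subset\mathbb S$ be closed and meet $V^\infty$. In [GOS], the pair $(a_\iota(\Omega),b_\iota(\Omega))$ is the maximum of $\operatorname{ord}(\Delta\setminus I)$ over the $\lambda$-connected $I$ with $V_I^\infty\cap\Omega\neq\emptyset$. By (a) and the monotonicity of $\operatorname{ord}$, it equals $\max_\Omega\kappa$.

For this pair, their family $\Theta_\iota(\Omega)$ consists of the sets $\Delta\setminus S$, with $S\in\mathcal S$, that contain such an $I$. The $S$-term of (5) is carried by the cone over $V^\infty_{\Delta\setminus S}$, and is their measure $\nu_{\Delta\setminus S}$ written in our coordinates. By (a), only the terms indexed by $\Theta_\iota(\Omega)$ contribute over $\Omega$. By (b) and Lemma 3, $\nu$ is a sum of invariant, hence smooth, measures on finitely many orbits.

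The other asymptotic theorems stated in the introduction of [GOS] now follow.

- **Theorems 1.18 and 1.19** are Theorem B with $(a,b)=\max_{\operatorname{supp}\phi}\kappa$, where $\phi$ is the indicator of an admissible cone or a continuous function. The positivity criterion holds because $U\cap V^\infty_{\Delta\setminus S}\subset\operatorname{supp}\nu$.
- **Theorems 1.11 and 1.12** are the case $(a,b)=\operatorname{ord}\Delta$, in which $U=W\setminus\{0\}$ and $\mathcal S$ has one member. In particular, the directions of the integral points equidistribute with respect to $\pi_*(\nu|_{B_1})/\nu(B_1)$.
- **Theorem 1.20** is Lemma 2.

**Remark 1 (finite covolume is necessary).** Suppose that $\operatorname{vol}(G_z/\Gamma_z)=\infty$ for some $z\in V(\mathbb Z)$. Running the proof of Lemma 4 on pieces of large finite volume gives $q(v)\to\infty$. Let $\mathcal C$ be admissible and generic. Choose $f\in C_c(U)$ supported in the interior of $\mathcal C\cap B_1$, with $0\le f\le1$ and $\nu(f)>0$. If $\psi$ is supported close enough to the identity, then $\zeta_T(\mathcal C\cap B_1)\ge(q\mu)_T(f)\to\infty$. So the count is not asymptotic to any multiple of the volume.

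**Remark 2 (products).** We used $\mathbb Q$-simplicity, beyond semisimplicity, only in (F3). As in [GOS, Remark 1.21], it suffices that each $\mathbb Q$-simple factor $\mathbf G_i$ be isotropic over $\mathbb R$ and satisfy $\mathbf G=\mathbf G_i\mathbf H$. Then $\mathfrak a\subset\mathfrak h^\perp$ projects injectively to each $\mathfrak g_i$. The elements $g$ in Lemma 4 thus tend to infinity in every factor, and (F3) holds along them. This covers group varieties.
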